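\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{Explicit Reed--Solomon Codes of Every Dimension\\ Attaining the Half-Singleton Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code of length $n$ and dimension $k$ corrects at most $n-2k+1$ insertions and deletions (insdel errors). Reed--Solomon codes attaining this half-Singleton bound exist over fields of size $n^{O(k)}$, but for general $k$ the known explicit constructions need fields of size $n^{k^{\Theta(k)}}$, which is doubly exponential in $k$.

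We construct such codes over fields of size $n^{O(k^7)}$, for all $k\ge2$ and $n\ge 2k-1$. The evaluation points are given by a closed formula and are computed deterministically in time polynomial in $n$. The codes keep their error-correcting capability when the symbols are also permuted by an adversary. We prove that every Reed--Solomon code with this stronger property needs a field of size $(n/k)^{\Omega(k)}$ when $n\ge3k-2$, and of size $2^{\Omega(n)}$ at every fixed rate below $1/2$. The previous lower bounds were polynomial in $n$.
\end{abstract}

\section{Introduction}

Insertions and deletions (insdel errors) shift the symbols of a word, so that the receiver no longer knows which position a symbol came from. Linearity is expensive in this setting. By the half-Singleton bound~\cite{CGHL,Chen}, an $[n,k]$ linear code with $n\ge2k-1$ has minimum insdel distance at most $2n-4k+4$, and so it corrects at most $n-2k+1$ insdel errors. Whether a Reed--Solomon code attains this bound depends on its evaluation points. This paper is about writing down good points in a field that is not too large.

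We work with a property that is slightly stronger than attaining the bound. An $[n,k]$ code is called \emph{permutation-robust} if any two distinct codewords have at most $2k-2$ symbols in common, counted with multiplicity and regardless of position. Such a code corrects $n-2k+1$ insdel errors even after an arbitrary permutation of the transmitted word. This model was introduced for Reed--Solomon codes by Con~\cite{Con}, who applied it to anonymous secret sharing. We take the name from~\cite{QZLL}.

\subsection{Previous results}

For $k=2$, Do Duc, Liu, Tjuawinata and Xing~\cite{DLTX} constructed Reed--Solomon codes of insdel distance $2n-4$ over fields of size $\exp(O(n^2))$. Their codes are permutation-robust. The field size was lowered to $O(n^5)$ in~\cite{LX}, to $O(n^4)$ in~\cite{CST23}, and to the optimal order $n^3$ in~\cite{CST24}. Qiu, Zhu, Li and Ling~\cite{QZLL} recently reached length $r+1$ over $\F_{r^3}$ with a M\"obius image of the projective line over $\F_r$.

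For general $k$, Con, Shpilka and Tamo~\cite{CST23} proved that Reed--Solomon codes attaining the half-Singleton bound exist over fields of size $O(n^{4k-2})$. They also gave an explicit construction with
\[
q=O\big(n^{k^2((2k)!)^2}\big).
\]
Con~\cite{Con} extended both results to permutation-robust codes, with $q=n^{O(k)}$ in the existence result. To our knowledge the explicit exponent has remained $k^{\Theta(k)}$; see~\cite{Liu} and~\cite[Table~I]{ZSZG}. One symbol of such a code has superpolynomially many bits once $k$ is much larger than $\log n/\log\log n$. A greedy search for evaluation points takes time $n^{O(k)}$, which is polynomial only for fixed $k$. A polynomial-time construction is known for $n=2k$, that is, for a single error~\cite{BCGMY}. If a gap of $\epsilon n$ from the bound is allowed, then random evaluation points work over fields of linear size~\cite{CGLZ}, and over fields of polynomial size in the presence of permutations~\cite{ZSZG}.

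The known lower bounds are polynomial in $n$. For fixed $k$, attaining the half-Singleton bound requires $q=\Omega(n^{(2k-1)/(k-1)})$ \cite{CST23}. For permutation-robust codes of fixed rate, the bound of~\cite{ZSZG} is of order $n^2$.

\subsection{Our results}

Our first result shows that permutation-robust Reed--Solomon codes need exponentially large fields.

\begin{restatable}{thm}{lowerbound}\label{thm:lower}
Let $k\ge2$ and $n\ge2k$, and put $m=\lfloor\min\{k,\,n-2k+2\}/2\rfloor$. If an $[n,k]$ Reed--Solomon code over $\F_q$ is permutation-robust, then
\[
q^2\ge\binom{n-k+2}{m}.
\]
\end{restatable}

Thus $q\ge(n/k)^{\lfloor k/2\rfloor/2}$ for $n\ge3k-2$, and $q\ge2^{\Omega(n)}$ if $k/n$ tends to a constant in $(0,1/2)$. In particular, the polynomial field size in~\cite{ZSZG} is impossible without a gap from the half-Singleton bound.

We now describe the construction. For an integer $\nu$, let $\psi(\nu)=1$ if $\nu\equiv0,1\pmod4$ and $\psi(\nu)=0$ otherwise. Put
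\begin{equation}\label{eq:R}
w(\nu)=6k\nu-\nu^2+\psi(\nu),\qquad
R(Y,X)=\sum_{\nu=3}^{2k-1}Y^{w(\nu)}X^\nu+\frac{Y^{w(2k)}}{1-YX}.
\end{equation}
For a prime $p\ge n$ and three elements $\gamma_0,Y_0,\eps_0$ of an extension of $\F_p$, our evaluation points are
\begin{equation}\label{eq:alpha}
\alpha_t=\frac1{t-\gamma_0}+\eps_0\,R\Big(Y_0,\frac1{t-\gamma_0}\Big),\qquad t=1,\dots,n.
\end{equation}
The following is the main result of the paper.

\begin{restatable}{thm}{mainone}\label{thm:main}
Let $k\ge2$ and $n\ge2k-1$, and let $p$ be a prime with $p\ge n$ and $p>7k^4$. Let $\gamma_0$ have degree $24k^2$ over $\F_p$, let $Y_0$ have degree $16k^3$ over $\F_p(\gamma_0)$, and let $\eps_0$ have degree $k^2$ over $\F_p(\gamma_0,Y_0)$. Then the points~\eqref{eq:alpha} define a permutation-robust $[n,k]$ Reed--Solomon code over $\F_q$ with
\[
q=p^{384k^7}\quad\text{and minimum insdel distance}\quad d=2n-4k+4 .
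\]
For the least admissible $p$ we have $q=n^{O(k^7)}$, and the code can be constructed deterministically in time $n^{O(1)}$, where the implied constants are absolute.
\end{restatable}

Theorem~\ref{thm:main} replaces the exponent $k^{\Theta(k)}$ by a polynomial in $k$. As far as we know, it is the first deterministic polynomial-time construction attaining the half-Singleton bound at a fixed rate in $(0,1/2)$. For $k=2$ the fields in~\cite{CST24,QZLL} remain smaller.

The same formula also works over fields of size $n^{O(k)}$, if the three parameters are chosen at random.

\begin{restatable}{thm}{maintwo}\label{thm:random}
Let $k,n,p$ be as in Theorem~\ref{thm:main}, and let $q\ge40k^4n^{4k-2}$ be a power of $p$. For at least half of the triples $(\gamma_0,Y_0,\eps_0)\in\F_q^3$, the points~\eqref{eq:alpha} define a permutation-robust $[n,k]$ Reed--Solomon code over $\F_q$.
\end{restatable}

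Existence over fields of this order is known~\cite{Con}; the point of Theorem~\ref{thm:random} is that three random elements suffice. Combined with either result, Theorem~\ref{thm:lower} shows that the least field size of a permutation-robust Reed--Solomon code is $n^{\Theta(k)}$ whenever $k\le n^{1-\epsilon}$, for any fixed $\epsilon>0$. We do not reach this order deterministically, and Theorem~\ref{thm:lower} does not apply to insdel errors without permutations.

The proof of Theorem~\ref{thm:main} starts from the points $1/(t-\gamma)$, which are the points of~\cite{QZLL} when $k=2$. We do not show that these points are good for larger $k$. We show instead that whenever one of the relevant matrices is singular there, its left and right kernels are each spanned by the successive $\gamma$-derivatives of a single vector. This is rigid enough for one fixed perturbation to remove all the singularities at once.

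Several ingredients have precedents. The determinantal criterion is due to~\cite{CST23,Con}, and the analysis of the kernels is a Wronskian argument of a classical kind. The exponents $w(\nu)$ are isolating weights in the sense of~\cite{MVV}. Such weights were recently used in quasipolynomial-time constructions of list-decodable and MDS(3) Reed--Solomon codes~\cite{CGGGRZ}. The pole of $R$ serves to move one evaluation point at a time, as in the generator of Shpilka and Volkovich~\cite{SV}. The pigeonhole step in Theorem~\ref{thm:lower} is modelled on the lower bound for MDS(3) codes in~\cite{BDG}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:frame} proves Theorem~\ref{thm:lower} and reduces the construction to the nonvanishing of certain determinants. Section~\ref{sec:base} studies these determinants at the points $1/(t-\gamma)$. Section~\ref{sec:constr} proves Theorems~\ref{thm:main} and~\ref{thm:random}, and Section~\ref{sec:conc} lists open problems.

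\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$, $N=2k-1$ and $[n]=\{1,\dots,n\}$.

\subsection{Insdel codes and Reed--Solomon codes}

The insdel distance of two words is the least number of insertions and deletions that turn one into the other. For words of length $n$ it equals $2n-2\ell$, where $\ell$ is the length of a longest common subsequence~\cite[Lemma~1]{DLTX}. A code of minimum insdel distance $d$ corrects $\lfloor(d-1)/2\rfloor$ insdel errors.

\begin{prop}[Half-Singleton bound~\cite{CGHL,Chen}]\label{prop:hs}
An $[n,k]$ linear code with $n\ge2k-1$ has minimum insdel distance at most $2n-4k+4$.
\end{prop}

Two distinct codewords of a permutation-robust code have no common subsequence of length $2k-1$. Hence such a code attains this bound, whatever the order of its coordinates.

The $[n,k]$ Reed--Solomon code with distinct evaluation points $\alpha_1,\dots,\alpha_n\in\F_q$ consists of the words $(f(\alpha_1),\dots,f(\alpha_n))$ with $f\in\F_q[x]$ and $\deg f<k$.

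\begin{defn}
A \emph{pattern} $\pi$ is a list of $N$ pairs $(i_r,j_r)\in[n]^2$, $r\in[N]$, in which the $i_r$ are distinct and the $j_r$ are distinct. We view the pairs as arcs $i_r\to j_r$, and write $V$ for the set of their endpoints. Thus $|V|\le4k-2$, and the arcs form vertex-disjoint directed paths and cycles. A loop counts as a cycle.
\end{defn}

The code is permutation-robust if and only if, for every pattern, the only polynomials of degree less than $k$ with
\begin{equation}\label{eq:match}
f(\alpha_{i_r})=g(\alpha_{j_r})\qquad(r\in[N])
\end{equation}
are those with $f=g$.

\subsection{A derivation and Laurent series}\label{sec:der}

From Section~\ref{sec:base} on, $p$ is a prime with $p\ge n$ and $p>7k^4$, and we regard $[n]$ as a subset of $\F_p$. Let $\gamma$ and $s$ be indeterminates, and put
\[
K=\F_p(\gamma),\qquad z=s-\gamma,\qquad x=1/z,\qquad x_t=1/(t-\gamma)\quad(t\in\F_p).
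\]
Let $\delta=\partial/\partial\gamma$ act on $\F_p(\gamma,s)=K(x)$ with $s$ fixed, and coordinatewise on vectors. Then $\delta z=-1$ and $\delta x=x^2$. A prime denotes the $K$-linear derivative $d/dx$.

We expand elements of $K(x)$ in $K((z))$. We write $\ord$ for the order in $z$, $[z^l]$ for the coefficient of $z^l$, and $(l)_a=l(l-1)\cdots(l-a+1)$. The following facts are immediate.

\begin{itemize}
\item[(i)] For $F\in K[x]$ we have $\delta(F(x_t))=(\delta F)(x_t)$. The operator $x^2\,d/dx=-\partial/\partial s$ commutes with $\delta$.
\item[(ii)] If $F\in K[x]$ has degree at most $l$, then $\delta F$ has degree at most $l+1$. Its coefficient of $x^{l+1}$ is $l$ times the coefficient of $x^l$ in $F$.
\item[(iii)] If $\ord\phi\ge l$, then $\ord\delta^a\phi\ge l-a$ and $[z^{l-a}]\delta^a\phi=(-1)^a(l)_a[z^l]\phi$. If $\ord\phi\ge0$, then $\ord\delta\phi\ge0$.
\item[(iv)] For $\lambda=\lambda(\gamma)\in K$, the function $\hl=\lambda(s)$ satisfies $\delta\hl=0$, $\ord\hl\ge0$ and $[z^0]\hl=\lambda$.
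\end{itemize}

\section{A lower bound on the field size and framework for the constructions}\label{sec:frame}

\subsection{A lower bound on the field size}

Summing~\eqref{eq:match} around a cycle shows that $f-g$ has sum zero over the points of that cycle. We reverse this observation. We first find a nonzero polynomial with sum zero on $k$ disjoint sets, and then build a pattern whose cycles are these sets.

\lowerbound*

\begin{proof}
Suppose that $q^2<\binom{n-k+2}{m}$. Let $S$ be the evaluation set, choose $S_0\subset S$ of size $k-2$, and put $P=\prod_{a\in S_0}(x-a)$. By the pigeonhole principle, two distinct $m$-subsets of $S\setminus S_0$ have the same sum of the vectors $(P(a),aP(a))\in\F_q^2$. Deleting their common elements gives disjoint sets $S_1,S_2$ of the same size $m_1\in[m]$ that still have the same sum. Some nonzero linear form vanishes on this common sum. Hence there is a nonzero multiple $h$ of $P$, of degree less than $k$, with
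\[
\sum_{a\in S_1}h(a)=\sum_{a\in S_2}h(a)=0 .
\]

Arrange each of $S_1$ and $S_2$ in a directed cycle. To an arc $a\to b$ we attach the equation
\begin{equation}\label{eq:arc}
g(b)-g(a)=h(a)
\end{equation}
in an unknown polynomial $g$ of degree less than $k$. Since $2m_1\le k$, the values of $g$ on $S_1\cup S_2$ can be prescribed freely. Since $h$ has sum zero on each cycle, the $2m_1$ equations are consistent. Their solutions form an affine space of dimension $k-2m_1+2$.

The set $S_3=S\setminus(S_0\cup S_1\cup S_2)$ has at least $n-k+2-2m\ge k$ elements. We grow a path in $S_3$ from an arbitrary point $a_0$. Suppose that the path $a_0\to\dots\to a_l$ has been added, and that all equations so far have a solution space of dimension $k-2m_1+2-l\ge2$. Then the homogeneous system has a nonconstant solution $\phi$, and $\phi(a_0)=\dots=\phi(a_l)$. As $\deg\phi<k\le|S_3|$, some $a_{l+1}\in S_3$ has $\phi(a_{l+1})\ne\phi(a_0)$. This point is new, and the equation of the arc $a_l\to a_{l+1}$ is independent of the previous ones. The system therefore stays consistent, and its dimension drops by one. We continue until the path has $k-2m_1+1$ arcs.

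Finally, add a loop at each point of $S_0$, where~\eqref{eq:arc} holds because $h$ vanishes. We now have
\[
(k-2)+2m_1+(k-2m_1+1)=2k-1
\]
arcs, which form a pattern. If $g$ is a solution and $f=g+h$, then $f\ne g$ and $f(a)=g(b)$ for every arc $a\to b$. So the code is not permutation-robust.
\end{proof}

\subsection{Framework for the constructions}

We attach a polynomial $D_\pi$ in the variables $X_t$, $t\in V$, to each pattern $\pi$. If $\pi$ has at most $k-1$ cycles, put
\begin{equation}\label{eq:D1}
D_\pi=\det\big(1,\,X_{i_r},\dots,X_{i_r}^{k-1},\,X_{j_r},\dots,X_{j_r}^{k-1}\big)_{r\in[N]}.
\end{equation}
Otherwise choose $k$ of its cycles, with vertex sets $O_1,\dots,O_k$, and put
\begin{equation}\label{eq:D2}
D_\pi=\det\Big(\sum_{t\in O_a}X_t^{\,l}\Big)_{a\in[k],\ 0\le l<k}.
\end{equation}
In both cases $D_\pi$ has total degree at most $k(k-1)$, and degree at most $2k-2$ in each variable. The next criterion is from~\cite{CST23,Con}, with~\eqref{eq:D2} in the form used in~\cite{ZSZG}.

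\begin{lemma}\label{lem:crit}
If $\alpha_1,\dots,\alpha_n$ are distinct and $D_\pi((\alpha_t)_{t\in V})\ne0$ for every pattern $\pi$, then the $[n,k]$ Reed--Solomon code with these points is permutation-robust.
\end{lemma}

\begin{proof}
Let $f=\sum f_lx^l$ and $g=\sum g_lx^l$ satisfy~\eqref{eq:match}. In the case~\eqref{eq:D1}, the vector $(f_0-g_0,f_1,\dots,f_{k-1},-g_1,\dots,-g_{k-1})$ lies in the kernel of the matrix. In the case~\eqref{eq:D2}, summing~\eqref{eq:match} around each chosen cycle puts the coefficient vector of $f-g$ in the kernel. Either way $f=g$.
\end{proof}

\section{The determinants at the base points}\label{sec:base}

Fix a pattern $\pi$, and write $\bx=(x_t)_{t\in V}$. Patterns with many cycles need no perturbation.

\begin{lemma}\label{lem:cycles}
If $\pi$ has at least $k$ cycles, then $D_\pi(\bx)\ne0$.
\end{lemma}

\begin{proof}
Put $\sigma_l=(\sum_{t\in O_a}x_t^l)_{a\in[k]}\in K^k$. Then $\sigma_0\ne0$ and $\delta\sigma_l=l\sigma_{l+1}$. If $D_\pi(\bx)=0$, then for some $l\in[k-1]$ the vector $\sigma_l$ lies in the span $H$ of $\sigma_0,\dots,\sigma_{l-1}$. It follows that $\delta H\subseteq H$, so $H$ contains $\sigma_0,\dots,\sigma_{N-1}$. The sets $O_a$ are disjoint and have at most $N$ elements in total. By the Vandermonde determinant, $\sigma_0,\dots,\sigma_{N-1}$ therefore span $K^k$. This contradicts $\dim H<k$.
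\end{proof}

In the rest of this section, $\pi$ has at most $k-1$ cycles and the matrix in~\eqref{eq:D1} has corank $\rho\ge1$ at $\bx$.

\subsection{The two kernels}

Let $\mathcal P_l$ be the space of pairs $(F,G)\in K[x]^2$ of degree at most $l$, modulo $K\cdot(1,1)$. It has dimension $2l+1$. Put
\[
\Lambda_r(F,G)=F(x_{i_r})-G(x_{j_r}),\qquad\Lambda=(\Lambda_1,\dots,\Lambda_N),
\]
and define
\[
Z_l=\ker(\Lambda|_{\mathcal P_l}),\qquad
U_l=\Big\{c\in K^N:\ \sum_rc_r\Lambda_r=0\text{ on }\mathcal P_l\Big\}.
\]
Then $Z_{k-1}$ and $U_{k-1}$ are the right and left kernels of our matrix, and both have dimension $\rho$. By (i) and (ii), $\delta Z_l\subseteq Z_{l+1}$.

\begin{lemma}\label{lem:struct}
We have $\rho\le k-1$. Put $m=k-\rho$ and $A=k+\rho-2$.
\begin{itemize}
\item[(a)] $Z_{m-1}=0$ and $\dim Z_m=1$. If $(f,g)$ spans $Z_m$, then the pairs $\delta^b(f,g)$, $0\le b<\rho$, form a basis of $Z_{k-1}$.
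\item[(b)] $\dim U_l=A+1-l$ for $m-1\le l\le A+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $1\le l\le2k-2$ put $n_l=\dim Z_l-\dim Z_{l-1}$. This is the dimension of the space of coefficient pairs of $x^l$ in elements of $Z_l$. So $n_l\in\{0,1,2\}$, and $n_l$ is nondecreasing by (ii).

We have $Z_0=0$. By interpolation, $\Lambda$ maps $\mathcal P_{2k-2}$ onto $K^N$, so $U_{2k-2}=0$ and $\sum_ln_l=(4k-3)-N=2k-2$. Hence the sequence $(n_l)$ has as many twos as zeros. Since $n_1+\dots+n_{k-1}=\rho\ge1$, there are at most $k-2$ of each, and no two occurs among the first $k-1$ terms. The number of zeros is therefore $k-1-\rho$. Thus $n_l=0$ for $l<m$, $n_l=1$ for $m\le l\le A+1$, and $n_l=2$ for $l>A+1$.

Part (a) follows, because $\delta^b(f,g)$ has degree exactly $m+b$. Part (b) follows from $\dim U_{l-1}-\dim U_l=2-n_l$.
\end{proof}

Fix a pair $(f,g)$ spanning $Z_m$ and a vector $c$ spanning $U_A$. Reversing all arcs exchanges $f$ and $g$ and changes $D_\pi$ at most by a sign. So we may assume that $\deg f=m$. Let $\lambda\in K$ be the coefficient of $x^m$ in $g$ divided by that in $f$. Put $B=m+1$ and
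\[
u=x^2f',\qquad\tu=x^2g',\qquad
\omega=\sum_r\frac{c_r}{i_r-s},\qquad\tom=\sum_r\frac{c_r}{j_r-s}.
\]
Since $1/(t-s)=\sum_{l\ge1}x_t^lz^{l-1}$, for $F,G\in xK[x]$ and $a\ge0$ we have
\begin{equation}\label{eq:res}
\sum_r(\delta^ac_r)\,\Lambda_r(F,G)=[z^{-1}]\big(F\,\delta^a\omega-G\,\delta^a\tom\big).
\end{equation}

\begin{lemma}\label{lem:orders}
We have
\[
\ord u=-B,\quad\ord(\tu-\hl u)>-B,\qquad\ord\tom=A,\quad\ord(\omega-\hl\tom)>A .
\]
For $0\le l\le A$, the vectors $c,\delta c,\dots,\delta^{A-l}c$ lie in $U_l$ and are linearly independent.
\end{lemma}

\begin{proof}
The claims on $u$ and $\tu$ follow from (iv) and the definition of $\lambda$.

Since $c\in U_A$ and $U_{A+1}=0$, both $\omega$ and $\tom$ have order at least $A$, and their coefficients of $z^A$ are not both zero. The pair $\delta^{A+1-m}(f,g)$ lies in $Z_{A+1}$, and its coefficients of $x^{A+1}$ form a nonzero multiple of $(1,\lambda)$. Applying $\sum c_r\Lambda_r$ to it gives $[z^A]\omega=\lambda[z^A]\tom$. This proves the claims on $\omega$ and $\tom$.

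For $a\le A$, fact (iii) gives $\ord\delta^a\tom=A-a$ and $\ord\delta^a\omega\ge A-a$. Also $\sum_r\delta^ac_r=0$. Hence $\delta^ac\in U_{A-a}$ by~\eqref{eq:res}. These vectors are independent because the orders of the $\delta^a\tom$ are distinct.
\end{proof}

In particular, $c,\delta c,\dots,\delta^{\rho-1}c$ is a basis of $U_{k-1}$. The next lemma is where the bound on the number of cycles enters.

\begin{lemma}\label{lem:pole}
We have $\ord(\tu-\hl u)<0$. In particular, $f\ne g$.
\end{lemma}

\begin{proof}
If $f=g$, then $\lambda=1$ and $\tu-\hl u=0$. So it suffices to prove the first claim. Suppose that it fails. Put $L=28k^2<p$ and
\[
\mathcal W=\big\{(F,G)\in\mathcal P_L:\ \ord(x^2G'-\hl x^2F')\ge0\big\}.
\]
If $(F,G)\in\mathcal W$ and $F'=0$, then $G'=0$. So an element of $\mathcal W$ is determined by $F'$ and $F(0)-G(0)$, and $\dim\mathcal W\le L+1$. By (i), (iii) and (iv), $\mathcal W$ contains the pairs $\delta^b(f,g)$ for $0\le b\le L-m$. They have distinct degrees and are killed by $\Lambda$. Hence $\Lambda$ has rank at most $m\le k-1$ on $\mathcal W$. We obtain a contradiction by showing that the rank is at least $k$.

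\medskip\noindent\emph{Case 1: $\lambda\in\F_p$.}
Then $\mathcal W$ contains $(F,\lambda F)$ for every $F$ of degree less than $|V|$, and the values $F(x_t)$, $t\in V$, are arbitrary. Delete one arc from each cycle of $\pi$. At least $k$ arcs remain, and they form disjoint paths. By choosing the values of $F$ backwards along each path, we can prescribe $F(x_{i_r})-\lambda F(x_{j_r})$ on all these arcs. So the rank is at least $k$.

\medskip\noindent\emph{Case 2: $\lambda\notin\F_p$.}
Multiply row $r$ of the matrix of $\Lambda|_{\mathcal P_m}$ by $(i_r-\gamma)^m(j_r-\gamma)^m$. The entries become polynomials in $\gamma$ of degree at most $2m$. By Cramer's rule, $\lambda$ is a quotient of two minors of order $2m$, up to sign. So $\lambda$ has degree at most $4k^2<p$, and its derivative is nonzero. Write $\hl=P_2/P_1$ with $P_1,P_2\in K[x]$ of degree at most $4k^2$. Then $\Omega=P_1P_2'-P_1'P_2\ne0$. The polynomial
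\[
\Pi=\Omega\prod_{t\in V}(x-x_t)
\]
has degree at most $8k^2+4k\le10k^2$.

We now work over an algebraic closure of $K$, which does not affect the rank of $\Lambda$ on the subspace of $\mathcal W$ defined by $P_1G'=P_2F'$. By the Chinese remainder theorem, there is a polynomial $\chi$ of degree less than $20k^2$ that is congruent to an arbitrarily prescribed constant modulo $(x-\xi)^{l+1}$, at every root $\xi$ of $\Pi$ of multiplicity $l$. Then $\Pi$ divides $\chi'$. Put
\[
F=P_1^2\chi'/\Omega,\qquad G=P_1P_2\chi'/\Omega-\chi=\hl F-\chi .
\]
These are polynomials of degree at most $L$. Since $\hl'F=\chi'$, we have $G'=\hl F'$. Moreover $\chi'/\Omega$ vanishes at every $x_t$, so $\Lambda_r(F,G)=\chi(x_{j_r})$. These $N$ values are arbitrary, and the rank is $N\ge k$.
\end{proof}

\subsection{The effect of a first-order perturbation}

Moving each $x_t$ to $x_t+\eps Q(x_t)$ changes $\Lambda_r(F,G)$ by $\eps\Lambda_r(QF',QG')$ to first order. In our bases of the two kernels, this change is recorded by the $\rho\times\rho$ matrix
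\[
M_{ab}(Q)=\sum_r(\delta^ac_r)\,\Lambda_r\big(Q\cdot(\delta^bf)',\,Q\cdot(\delta^bg)'\big),\qquad0\le a,b<\rho .
\]

\begin{lemma}\label{lem:symbol}
There is an integer $\nu_0$ with $2\rho+1\le\nu_0\le2k-1$ such that the following hold.
\begin{itemize}
\item[(a)] $M_{ab}(x^\nu)=0$ whenever $3\le\nu<\nu_0-a-b$.
\item[(b)] Put $T_{ab}=M_{ab}(x^{\nu_0-a-b})$. If $T_{aa}=0$, then $T_{ab}\ne0$ and $T_{ba}\ne0$ for $|a-b|=1$, and $T_{bb}\ne0$ for $1\le|a-b|\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\omega_1=\omega-\hl\tom$, $u_1=\tu-\hl u$ and
\[
e=\min\{\ord\omega_1-A,\ \ord u_1+B\}.
\]
Lemmas~\ref{lem:orders} and~\ref{lem:pole} give $1\le e\le m$. Let
\[
\theta_1=\frac{[z^{A+e}]\omega_1}{[z^A]\tom},\qquad
\theta_2=\frac{[z^{e-B}]u_1}{[z^{-B}]u}.
\]
These are not both zero. By (i) and~\eqref{eq:res}, for $\nu\ge3$ we have $M_{ab}(x^\nu)=[z^{\nu-3}]H_{ab}$, where
\[
H_{ab}=\delta^a\omega\cdot\delta^bu-\delta^a\tom\cdot\delta^b\tu
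=\delta^a\omega_1\cdot\delta^bu-\delta^a\tom\cdot\delta^bu_1 .
\]
The second equality holds because $\delta\hl=0$. By (iii),
\[
\ord H_{ab}\ge A-B+e-a-b=2\rho+e-3-a-b .
\]
This gives (a) with $\nu_0=2\rho+e$, and $\nu_0\le k+\rho\le2k-1$.

Also by (iii), $T_{ab}$ is a nonzero multiple of $\theta_1(A+e)_a(-B)_b-\theta_2(A)_a(e-B)_b$. Hence it is a nonzero multiple of
\[
\theta_1\xi_a-\theta_2\eta_b,\qquad\text{where}\quad
\xi_a=\prod_{l<a}\frac{A+e-l}{A-l},\quad
\eta_b=\prod_{l<b}\frac{B-e+l}{B+l},
\]
the products starting at $l=0$. The factors in $\xi_a$ are quotients of integers in $[2k]$, and those in $\eta_b$ are quotients of integers in $[k]$. So $\xi_a$ and $\eta_b$ are nonzero in $\F_p$, and $\xi_{a+1}\ne\xi_a$, $\eta_{b+1}\ne\eta_b$.

Suppose that $T_{aa}=0$. Then $\theta_1\theta_2\ne0$, so $T_{ab}$ and $T_{ba}$ are nonzero for $|a-b|=1$. If also $T_{bb}=0$, then $\xi_a/\eta_a=\xi_b/\eta_b$. Taking $a<b$ by symmetry, this says that
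\[
\prod_{l=a}^{b-1}(A+e-l)(B+l)\equiv\prod_{l=a}^{b-1}(A-l)(B-e+l)\pmod p .
\]
Both sides are positive integers, and the left one is larger. For $b-a\le2$ it is at most $4k^4<p$, a contradiction.
\end{proof}

\section{Reed--Solomon codes attaining the half-Singleton bound}\label{sec:constr}

Fix a pattern $\pi$. Let $E_\mu(\mathbf X,Y)$ be the coefficient of $\eps^\mu$ in
\[
D_\pi\big((X_t+\eps R(Y,X_t))_{t\in V}\big).
\]
It is a rational function, and also a power series in $Y$ with coefficients in $\F_p[\mathbf X]$. Let $\gamma_0$ have degree $24k^2$ over $\F_p$, and put $\bx_0=(1/(t-\gamma_0))_{t\in V}$. Our goal is to find $\mu\le2k-2$ with $E_\mu(\bx_0,Y)\ne0$.

We pass from $\gamma$ to $\gamma_0$ by the following observation:
\begin{equation}\label{eq:spec}
\text{if $\Theta\in\F_p[\mathbf X]$ has degree at most $6k$ in each variable and $\Theta(\bx)\ne0$, then $\Theta(\bx_0)\ne0$.}
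\end{equation}
Indeed, $\Theta(\bx)\prod_{t\in V}(t-\gamma)^{6k}$ is then a nonzero polynomial in $\gamma$ of degree at most $6k(4k-2)<24k^2$.

If $D_\pi(\bx)\ne0$, then~\eqref{eq:spec} shows that $\mu=0$ works. Otherwise, by Lemma~\ref{lem:cycles}, we are in the setting of Lemmas~\ref{lem:struct}--\ref{lem:symbol}, and we keep their notation. The polynomial part of $R$ handles $\rho\ge2$, and the pole of $R$ handles $\rho=1$.

\begin{lemma}\label{lem:big}
If $\rho\ge2$, then $E_\rho(\bx_0,Y)\ne0$.
\end{lemma}

\begin{proof}
Let $R_0$ be the sum over $\nu$ in~\eqref{eq:R}, and let $Q$ be either $R(Y,x)$ or $R_0(Y,x)$. At the points $x_t+\eps Q(x_t)$, the matrix in~\eqref{eq:D1} has the form $\mathbf V_0+\eps\mathbf V_1+O(\eps^2)$. Choose bases over $K$ that extend our bases of the two kernels of $\mathbf V_0$. In these bases we see that the coefficient of $\eps^\rho$ in the determinant is
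\begin{equation}\label{eq:cone}
[\eps^\rho]\det(\mathbf V_0+\eps\mathbf V_1)=\tau\det\big(M_{ab}(Q)\big)_{0\le a,b<\rho},
\end{equation}
where $\tau\in K^*$ does not depend on $Q$. We will find the lowest term of this power series in $Y$.

The definition of $w$ gives $w(\nu+1)\ge w(\nu)+4$ for $\nu\le2k-1$. It also gives
\[
\kappa(\nu):=2w(\nu)-w(\nu-1)-w(\nu+1)=
\begin{cases}3&\text{if }\nu\equiv0,1\pmod4,\\1&\text{if }\nu\equiv2,3\pmod4.\end{cases}
\]
Since $3\le\nu_0-a-b\le2k-1$, Lemma~\ref{lem:symbol}(a) shows that, for both choices of $Q$,
\begin{equation}\label{eq:entry}
M_{ab}(Q)=T_{ab}\,Y^{w(\nu_0-a-b)}+O\big(Y^{w(\nu_0-a-b)+4}\big).
\end{equation}

For a permutation $\sigma$ of $\{0,\dots,\rho-1\}$ and $0\le l,l'\le\rho-2$, put
\[
\Delta_{ll'}(\sigma)=\min\{l,l'\}+1-\big|\{a\le l:\ \sigma(a)\le l'\}\big|\ \ge0 .
\]
These numbers determine $\sigma$. Summation by parts in both indices gives
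\begin{equation}\label{eq:parts}
\sum_aw\big(\nu_0-a-\sigma(a)\big)=W+\sum_{l,l'}\kappa(\nu_0-l-l'-1)\,\Delta_{ll'}(\sigma),
\qquad W=\sum_aw(\nu_0-2a).
\end{equation}
Put $J_a=\{a-1,a\}\cap\{0,\dots,\rho-2\}$, which is nonempty because $\rho\ge2$. If $\Delta_{ll}(\sigma)=0$, then $\sigma$ preserves $\{0,\dots,l\}$. So $\sigma(a)\ne a$ implies that $\Delta_{ll}(\sigma)\ge1$ for some $l\in J_a$.

Let $I=\{a:T_{aa}=0\}$. For $a\in I$, let $l_a\in J_a$ minimize $\kappa(\nu_0-2l-1)$, and call the minimum $\kappa_a$. The minimizer is unique because $\kappa(\nu)\ne\kappa(\nu+2)$. By Lemma~\ref{lem:symbol}(b), distinct elements of $I$ differ by at least $3$. Hence the sets $J_a$, $a\in I$, are disjoint, and so are the transpositions $(l_a,\,l_a+1)$.

Let $\sigma_0$ be the product of these transpositions. Then $\Delta_{l_al_a}(\sigma_0)=1$ for $a\in I$, and all other $\Delta_{ll'}(\sigma_0)$ vanish. By Lemma~\ref{lem:symbol}(b), every $T_{a\sigma_0(a)}$ is nonzero. So the term of $\sigma_0$ in $\det(M_{ab}(Q))$ has order exactly
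\[
W_0=W+\sum_{a\in I}\kappa_a
\]
in $Y$.

Now consider the term of an arbitrary $\sigma$. Each $a\in I$ moved by $\sigma$ contributes at least $\kappa_a$ to the double sum in~\eqref{eq:parts}, through an index in $J_a$. Each $a\in I$ fixed by $\sigma$ raises the order above~\eqref{eq:parts} by at least $4>\kappa_a$, by~\eqref{eq:entry}. Thus the order is at least $W_0$. Equality forces $\Delta_{ll'}(\sigma)=\Delta_{ll'}(\sigma_0)$ for all $l,l'$, that is, $\sigma=\sigma_0$. Therefore the coefficient of $Y^{W_0}$ in~\eqref{eq:cone} is nonzero, and it is the same for both choices of $Q$.

For $Q=R$, this is the coefficient of $Y^{W_0}$ in $E_\rho(\bx,Y)$. For $Q=R_0$, the entries in row $r$ of $\mathbf V_0+\eps\mathbf V_1$ are polynomials of degree less than $3k$ in each of $x_{i_r}$ and $x_{j_r}$, and each variable occurs in at most two rows. So the coefficient has the form $\Theta(\bx)$ with $\Theta$ as in~\eqref{eq:spec}. It thus remains nonzero at $\gamma=\gamma_0$.
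\end{proof}

\begin{lemma}\label{lem:one}
If $\rho=1$, then $E_\mu(\bx_0,Y)\ne0$ for some $\mu\le2k-2$.
\end{lemma}

\begin{proof}
For $t_0\in V$, let $\phi_{t_0}\in K[X]$ be obtained from $D_\pi$ by setting $X_{t_0}=X$ and $X_t=x_t$ for $t\ne t_0$. We first find $t_0$ with $\phi_{t_0}\ne0$.

Here $m=A=k-1$. By Lemma~\ref{lem:orders}, the $k\times N$ matrix with rows $c,\delta c,\dots,\delta^{k-1}c$ has rank $k$. Let $J\subset[N]$ index $k$ independent columns. Then $c_r\ne0$ for all $r\in J$.

\medskip\noindent\emph{Case 1: some arc $r\in J$ is a loop or the first arc of a path.}
Take $t_0=i_r$. The variable $X_{t_0}$ occurs only in row $r$. Since $c$ spans the left kernel and $c_r\ne0$, the other rows are independent at $\bx$, and their kernel is spanned by $(f,g)$. Hence $\phi_{t_0}$ is a nonzero multiple of $f(X)-g(X)$ for a loop, and of $f(X)-g(x_{j_r})$ otherwise. The first is nonzero by Lemma~\ref{lem:pole}, and the second because $\deg f=m\ge1$.

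\medskip\noindent\emph{Case 2: every $r\in J$ has a predecessor $r^-\ne r$ with $j_{r^-}=i_r$.}
The map $r\mapsto r^-$ is injective and $2|J|>N$. So $r$ and $r^-$ both lie in $J$ for some $r$. We have
\begin{equation}\label{eq:wr}
c_r\,\delta c_{r^-}-c_{r^-}\,\delta c_r\ne0,
\end{equation}
since otherwise $\delta(c_r/c_{r^-})=0$ and the columns $r$ and $r^-$ would be proportional.

Take $t_0=i_r$. Up to sign, the coefficient of $X^{2k-2}$ in $\phi_{t_0}$ is the determinant of the $N-2$ functionals $\Lambda_{r'}$, $r'\notin\{r,r^-\}$, on $\mathcal P_{k-2}$. If it vanished, some nonzero vector of $U_{k-2}$ would be zero in the coordinates $r$ and $r^-$. But $U_{k-2}$ is spanned by $c$ and $\delta c$, by Lemmas~\ref{lem:struct}(b) and~\ref{lem:orders}. This contradicts~\eqref{eq:wr}.

\medskip
In both cases $\phi_{t_0}\ne0$. Let $\mu$ be its degree. Then $\mu\le2k-2$, and $\mu\ge1$ because $\phi_{t_0}(x_{t_0})=0$. By~\eqref{eq:spec}, its leading coefficient remains nonzero at $\gamma=\gamma_0$.

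Expand $D_\pi$ around $\bx_0$. This writes $E_\mu(\bx_0,Y)$ as a homogeneous polynomial of degree $\mu$ in the functions $R(Y,1/(t-\gamma_0))$, $t\in V$. The coefficient of the $\mu$th power of the function with $t=t_0$ is the leading coefficient just found. That function has a simple pole at $Y=t_0-\gamma_0$, and the other functions are regular there. Hence $E_\mu(\bx_0,Y)$ has a pole of order $\mu$, and is nonzero.
\end{proof}

We can now prove the main theorem.

\mainone*

\begin{proof}
The points $\alpha_t$ are defined, since $\gamma_0\notin\F_p$ and $Y_0\notin\F_p(\gamma_0)$. They are distinct, since $1$ and $\eps_0$ are linearly independent over $\F_p(\gamma_0,Y_0)$ and the elements $1/(t-\gamma_0)$ are distinct.

Let $\pi$ be a pattern. By~\eqref{eq:spec} and Lemmas~\ref{lem:cycles}, \ref{lem:big} and~\ref{lem:one}, there is $\mu\le2k-2$ with $E_\mu(\bx_0,Y)\ne0$. The polynomial $(1-YX)R(Y,X)$ has degree at most $w(2k)\le8k^2+1$ in $Y$. Hence
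\[
E_\mu(\bx_0,Y)\prod_{t\in V}\Big(1-\frac{Y}{t-\gamma_0}\Big)^{\mu}
\]
is a nonzero polynomial over $\F_p(\gamma_0)$ of degree at most
\[
\mu\big(w(2k)+|V|-1\big)\le(2k-2)(8k^2+4k-2)<16k^3 .
\]
So $E_\mu(\bx_0,Y_0)\ne0$. It follows that $D_\pi((\alpha_t)_{t\in V})$ is the value at $\eps_0$ of a nonzero polynomial over $\F_p(\gamma_0,Y_0)$ of degree at most $k(k-1)<k^2$. This value is nonzero.

By Lemma~\ref{lem:crit} the code is permutation-robust, and by Proposition~\ref{prop:hs} it has $d=2n-4k+4$. The field $\F_p(\gamma_0,Y_0,\eps_0)$ has degree $24k^2\cdot16k^3\cdot k^2=384k^7$ over $\F_p$.

By Bertrand's postulate, the least admissible prime is at most $2\max\{n,7k^4\}\le14n^4$, and it can be found by trial division. Shoup's algorithm~\cite{Shoup} deterministically finds an irreducible polynomial of given degree $l$ over an explicitly given finite field $\F$ of characteristic $p$, in time polynomial in $p$, $l$ and $\log|\F|$. Three applications give $\gamma_0$, $Y_0$ and $\eps_0$. Evaluating~\eqref{eq:alpha} then takes $n^{O(1)}$ further steps.
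\end{proof}

\maintwo*

\begin{proof}
Regard $\alpha_t$ as a rational function of three indeterminates $\gamma,Y,\eps$, and put $Q_t=(t-\gamma)^{2k-1}(t-\gamma-Y)$. Then $Q_t\alpha_t$ is a polynomial of total degree at most $8k^2+2k+2\le10k^2$. Consider the polynomials
\[
Q_t,\qquad Q_tQ_{t'}(\alpha_t-\alpha_{t'})\quad(t<t'),\qquad
D_\pi((\alpha_t)_{t\in V})\prod_{t\in V}Q_t^{2k-2},
\]
where $\pi$ runs over the at most $n^{4k-2}$ patterns. They are all nonzero, because they do not vanish at the triple of Theorem~\ref{thm:main}. Their degrees are at most $2k$, $12k^2$ and $10k^4+16k^3\le18k^4$, respectively. So their product has degree at most
\[
2kn+6k^2n^2+18k^4n^{4k-2}\le20k^4n^{4k-2}\le q/2 .
\]
By the Schwarz--Zippel lemma, the product is nonzero on at least half of $\F_q^3$. Lemma~\ref{lem:crit} applies to each such triple.
\end{proof}

\section{Conclusion}\label{sec:conc}

Reed--Solomon codes attaining the half-Singleton bound can be constructed in polynomial time for every length and dimension, over fields of size $n^{O(k^7)}$. The codes are permutation-robust, and for this property an exponential dependence on $k$ cannot be avoided at any fixed rate below $1/2$. The following questions are left open.

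\begin{enumerate}
\item Is there a deterministic polynomial-time construction with $q=n^{O(k)}$? By Theorem~\ref{thm:random}, it would suffice to find one good triple $(\gamma_0,Y_0,\eps_0)$ in a field of that size.
\item Does a superpolynomial lower bound hold for insdel errors alone? The proof of Theorem~\ref{thm:lower} relies on cycles of length at least two, and these do not occur in the pattern of a common subsequence.
\item Our proof divides by many small integers and needs $p>7k^4$. Can the field size $n^{k^{O(1)}}$ be reached explicitly in characteristic $2$?
\item Can the codes of Theorem~\ref{thm:main} be decoded from $n-2k+1$ insdel errors in time polynomial in $n$, uniformly in $k$?
\end{enumerate}

\end{document}
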